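# The complexity of counting planar graph homomorphisms over continuous domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a complexity dichotomy for planar partition functions whose spins range over an arbitrary probability space. Let $H$ be any bounded symmetric interaction. Computing $n$ bits of the partition function of $e^{\beta H}$, given a planar graph and $\beta$, is #P-hard unless $H$ is a single-site term plus a sum of independent zero-field Ising interactions. In that case the FKT algorithm applies. The same classification holds at fixed temperature for every primitive kernel whose Perron function takes finitely many values. In particular, the classical XY and Heisenberg models are #P-hard on planar graphs at every nonzero coupling. Earlier dichotomies require a finite domain. The proof is analytic, and rests on a form of Wick's formula that all planar gadgets obey.

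## 1 Introduction

A *spin system* consists of a probability space $(\Omega,\mu)$ and a bounded symmetric measurable function $W:\Omega^2\to\mathbb R$. Its *partition function* on a loopless multigraph $G$ is
$$Z_W(G)=\int_{\Omega^{V(G)}}\prod_{uv\in E(G)}W(x_u,x_v)\prod_v d\mu(x_v).$$
For finite $\Omega$ this is a weighted count of graph homomorphisms. For $0\le W\le1$ it is the homomorphism density of $G$ in the graphon $W$ [17]. For the sphere $\Omega=S^{N-1}$ and $W=e^{\beta\,x\cdot y}$ it is the partition function of the Ising ($N=1$), XY ($N=2$) or Heisenberg ($N=3$) model.

When $\Omega$ is finite and $G$ is unrestricted, the complexity of $Z_W$ is well understood. Dichotomies between polynomial time and #P-hardness are due to Dyer and Greenhill [9] for 0-1 weights, Bulatov and Grohe [3] for nonnegative weights, Goldberg, Grohe, Jerrum and Thurley [10] for real weights, and Cai, Chen and Lu [4] for complex weights.

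Planarity adds an algorithm. The Fisher–Kasteleyn–Temperley (FKT) method [13] evaluates the zero-field Ising model on planar graphs, and Valiant's holographic algorithms [19] build on it. Whether planarity offers anything else has been a central question. Cai and Maran answered it for three spins [5], and for nonnegative full-rank systems with four spins [6]. After further progress [7, 18], Liu and Meng [16] and Cai and Tang [8] classified all finite nonnegative systems.

All of these results need a finite domain. Their reductions solve Vandermonde systems, which have polynomial size only because a matrix has finitely many entries and eigenvalues. Thus [16] settles the $q$-state clock model for each $q$, but not its limit, the XY model. Counting complexity has long been used to explain why so few models of statistical mechanics are exactly solvable [12, 21]. Yet we know of no classification for continuous spins, and of no hardness proof for the planar XY or Heisenberg model.

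We give such a classification. Say that $W$ is of *Ising type* if, almost everywhere,
$$W(x,y)=\exp\Big(a(x)+a(y)+\sum_i J_i\,\sigma_i(x)\sigma_i(y)\Big),\tag{1}$$
where $a$ is bounded, $\sum|J_i|<\infty$, each $\sigma_i$ is uniform on $\{\pm1\}$, and $a,\sigma_1,\sigma_2,\dots$ are independent. The sum may be empty, finite or infinite. Theorem 7.1 states that these are the only tractable planar systems in two settings:

- $W=e^{\beta H}$, where $H$ is any bounded interaction and $\beta$ is part of the input.
- $W$ is fixed and primitive, and its Perron function takes finitely many values (Definition 4.1). This includes every kernel that has constant row integrals and is bounded below by a positive constant. It allows zero and negative entries.

We also obtain the dichotomy for unrestricted graphs (Theorem 7.2). For finite $\Omega$ we recover the connected non-bipartite case of [8, 16], without using those results. We do not treat bipartite or disconnected kernels, or fixed kernels whose Perron function takes infinitely many values. Some boundedness hypothesis is necessary: for $W=e^{-(x-y)^2}$ with Gaussian $\mu$, the value $Z_W(G)^{-2}$ is a determinant.

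We now outline the proof. It starts from the key idea of Cai and Maran [5]. They deform the weights entrywise toward the all-ones matrix, read off structure from orders of vanishing there, and let an analytic existence theorem supply a special, possibly transcendental, parameter. Their parameter comes from the intermediate value theorem. Ours is a complex zero of an entire function. There are four steps.

1. Near the all-ones kernel, finite differences replace Vandermonde systems. They produce an algebra $\mathfrak A$ of finite-rank interactions.
2. Orders of vanishing force every gadget to have Gaussian moments on a certain space of polynomials. Bounded variables cannot be Gaussian to all orders, so this space is finite-dimensional on each block of $\mathfrak A$.
3. Each block therefore carries a polynomial family of kernels $\Gamma$, and a complex zero lets us simulate them.
4. Partition functions built from $\Gamma$ are perfect powers. Their roots count matchings or evaluate the Tutte polynomial, unless the system is of Ising type.

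For finite domains, Cai and Tang [8] introduced the algebra of centered entrywise logarithms and a polynomial multiplicative map on it. Our $\mathfrak A$ and $\Gamma$ are the counterparts of these objects. Their proof continues through distance-regular graphs, and that of [16] through matrix entropy and distance geometry. Both routes use finiteness. We also borrow Wick's formula and second quantization [11], the loop representation of the Tutte polynomial [1], and the idea of obtaining very large weights near a zero of a partition function [2].

One may worry that a general $W$ is not computable. This does not affect hardness, because each constant needed by our reductions can be computed from the oracle (Section 2.1).

## 2 Preliminaries

A *kernel* is a bounded measurable function $\Omega^2\to\mathbb C$, and a *weight* is one on $\Omega$. Both are taken up to null sets, and $\|\cdot\|$ is the essential supremum. Kernels act on $L^2(\mu)$. We write $KK'$ for the operator product and $K\circ K'$ for the pointwise product. Exponentials and logarithms of kernels are always pointwise. We put $(u\otimes v)(x,y)=u(x)v(y)$, and identify a weight $u$ with a pendant edge carrying $u\otimes1$.

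A *network* is a loopless planar multigraph with a kernel on each directed edge. Its *value* is the integral of the product of these kernels. A *gadget* is a network with two terminals that stays planar when they are joined by an edge. Its *signature* is the kernel obtained by integrating over the other vertices. Parallel edges (*thickening*) give $K\circ K'$, and paths (*stretching*) give $KK'$.

### 2.1 Model of Computation

The problem $\text{Pl-EVAL}(W)$ takes a planar $G$ and $1^n$, and asks for a rational number within $2^{-n}$ of $Z_W(G)$. The problem $\text{Pl-EVAL}_\beta(H)$ also takes a rational $\beta\in[0,1]$, and asks the same for $W=e^{\beta H}$. Such a problem is *#P-hard* if some polynomial-time oracle Turing machine solves a #P-hard problem whichever valid answers the oracle gives.

Fix one of these problems and call it $\mathcal O$. Through Section 6, *computable* means approximable to $n$ bits in polynomial time with an oracle for $\mathcal O$. The computable constants form a field $\mathbb F\subset\mathbb C$ closed under conjugation. It contains every zero of a nonzero entire function that is computable on bounded sets. Indeed, such a zero is a simple zero of some derivative, and Newton's method converges to it from a fixed rational point (see [15]). In particular $\mathbb F$ is algebraically closed.

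**Lemma 2.1.** *Fix $r$. Let $\Phi$ be holomorphic and bounded by $2^N$ on the polydisc of radius $2$ in $\mathbb C^r$. Then $\Phi$ can be evaluated to $n$ bits on the unit polydisc, in polynomial time, from approximate values on the grid $\{0,\varepsilon,\dots,D\varepsilon\}^r$. Here $D=O(N+n)$, and $\varepsilon=2^{-j}$ for any sufficiently large $j$ polynomial in $N+n$.*

*Proof.* By Cauchy's estimates, the Taylor series may be cut at degree $D$ in each variable. The coefficients of the polynomial interpolating $\Phi$ on the grid are within $\varepsilon2^{\mathrm{poly}(N,D)}$ of the Taylor coefficients. ∎

A *family* assigns kernels $K_z$ to strings $z$, with $\|K_z\|\le2^{\mathrm{poly}(|z|)}$. A set of families is *evaluable* if, for every finite subset and every fixed $r$, the values of networks carrying at most $r$ distinct members of these families are computable.

The family defining $\mathcal O$ is evaluable. For $\text{Pl-EVAL}_\beta(H)$, apply Lemma 2.1 to the value as a function of $\beta_1,\dots,\beta_r$. Its grid values are oracle answers for thickened graphs at $\beta=\varepsilon$. By Zorn's lemma we may fix a maximal evaluable set that contains this family and is closed under conjugation. Its families are called *available*. As in [5], this choice is nonconstructive, but the resulting reductions are ordinary oracle machines.

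To show that a family is available, it suffices to give a polynomial-time reduction that removes all edges carrying one of its members, while introducing boundedly many distinct available kernels. One applies the reduction $r$ times and uses maximality. This gives two rules, which we use freely.

- **Gadgets.** The signatures of polynomial-time constructible gadgets, each carrying boundedly many distinct available kernels, form an available family. They may be multiplied by computable scalars of size $2^{\mathrm{poly}(|z|)}$.
- **Limits.** If $K_{z,j}$ is available with $j$ in unary, and $\|K_{z,j}-K_z\|\le2^{\mathrm{poly}(|z|)}\tau^j$ for a fixed $\tau<1$, then $K_z$ is available.

## 3 Interpolation by Thickening

**Definition 3.1.** Let $\mathfrak L$ be the set of kernels $L$ for which the family $e^{tL}$, with $t\in\mathbb Q(i)$ and $|t|\le1$, is available. Let $\mathfrak L_0$ consist of its members of finite rank.

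By thickening and limits, $t$ may be any computable number in a fixed bounded set. Hence $\mathfrak L$ is a vector space over $\mathbb F$. It is closed under transposition and conjugation, and its constants are exactly $\mathbb F$. The next lemma takes the place of Vandermonde interpolation.

**Lemma 3.2.** *Let $K_j$ be available, with $j$ in unary. Suppose that for all large $j$,*
$$\log K_j=\sum_{r\ge1}\nu_r^{\,j}\ell_r,$$
*where $1>\nu_1>\nu_2>\dots>0$ lie in $\mathbb F$ and $\sum_r\nu_r^{j_0}\|\ell_r\|<\infty$ for some $j_0$. Then every $\ell_r$ lies in $\mathfrak L$.*

*Proof.* By induction we may multiply $K_j$ by $\exp(-\sum_{i<r}\nu_i^j\ell_i)$, so assume $r=1$. Then $K_j=1+\nu_1^j(\ell_1+O(\tau^j))$ for some $\tau\in[\nu_1,1)$.

Take a network in which $N$ edges carry $e^{t\ell_1}$. Let $X$ be the product over its other edges. Let $U$ be the sum of $\ell_1$, and $\Lambda$ the product of $K_j$, over those $N$ edges. Once $N\tau^j\le1$,
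$$\nu_1^{-j}(\Lambda-1)=U+O(N^2\tau^j).$$
Thickening gives $\int X\Lambda^l$ for $l=0,1,2,\dots$, and hence $\int X(\Lambda-1)^i$. Taking $j$ polynomially large, we obtain $\int XU^i$ to any prescribed precision. Since $|U|\le N\|\ell_1\|$, polynomially many of these moments determine $\int Xe^{tU}$. ∎

### 3.1 Admissible kernels

**Definition 3.3.** An entire map $z\mapsto K_z$ from $\mathbb C^r$ to kernels is *admissible* if $K_0=1$ and all Taylor coefficients of $\log K_z$ at $0$ lie in $\mathfrak L_0$. Every value of such a map is an *admissible kernel*.

For example, $e^L$ is admissible whenever $L$ is in the complex span of $\mathfrak L_0$. Admissible kernels need not be available. They serve to prove identities.

**Lemma 3.4.** *If the edges of a gadget carry admissible maps, then its signature is an admissible map.*

*Proof.* First let each edge $e$ carry $e^{z_eL_e}$, with $L_e\in\mathfrak L_0$ and a separate variable $z_e$. For an integer vector $b$, apply Lemma 3.2 to the signatures at $z=2^{-j}b$. Each homogeneous part of the logarithm, evaluated at $b$, lies in $\mathfrak L$. Varying $b$ separates its coefficients. These have finite rank, being polynomials in finitely many functions of $x$ and of $y$.

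In general, the coefficients up to order $n$ are unchanged if the logarithm of each edge is truncated at order $n$. Each edge then becomes a parallel bundle of edges of the first kind, with monomials substituted for the variables. ∎

### 3.2 The algebra of interactions

Define
$$\mathfrak U=\{u:u\otimes1\in\mathfrak L\},\qquad \mathfrak A=\{L\in\mathfrak L_0:L1=L^{\mathsf T}1=0\}.$$
A *projection* is a nonzero Hermitian idempotent in $\mathfrak A$.

**Lemma 3.5.**

1. *Every $L\in\mathfrak L_0$ is $L^\circ+u\otimes1+1\otimes u'$, with $L^\circ\in\mathfrak A$ and $u,u'\in\mathfrak U$.*
2. *$\mathfrak A$ is closed under products and adjoints, and $\mathfrak A\,\mathfrak U\subseteq\mathfrak U$.*
3. *The spectral projections of a Hermitian $L\in\mathfrak A$ for its nonzero eigenvalues lie in $\mathfrak A$.*
4. *If $T\in\mathfrak A$, then $x\mapsto T(x,x)$ lies in $\mathfrak U$.*

*Proof.* We use Lemma 3.4 three times. The coefficient of $s$ in $\log\int e^{sL(x,z)}d\mu(z)$ is $L1$. This gives (1), and shows that $\int u\in\mathbb F$ for $u\in\mathfrak U$.

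For $L\in\mathfrak A$ and $L'\in\mathfrak L_0$, the coefficient of $st$ in $\log\int e^{sL(x,z)+tL'(z,y)}d\mu(z)$ is $LL'$. This gives (2).

Attaching both edges to $x$ shows that $(LL')(x,x)\in\mathfrak U$, so $\operatorname{tr}LL'\in\mathbb F$. By Newton's identities, the eigenvalues of a Hermitian $L$ lie in $\mathbb F$. Its spectral projections are thus polynomials in $L$ over $\mathbb F$, which gives (3). For (4), write $T=TQ$ with $Q$ the projection onto the range of $T^*T$. ∎

By (3), every finite subset of $\mathfrak A$ lies in $Q\mathfrak AQ$ for some real-valued projection $Q$. From now on:

- $Q$ is a real projection and $V$ is its range;
- $\varphi_1,\dots,\varphi_d$ is a real orthonormal basis of $V$;
- $A_Q$ is the complex span of $Q\mathfrak AQ$;
- $\mathcal V$ is the union of all such spaces $V$.

A projection is *minimal* if there is no smaller one. Then $P\mathfrak AP=\mathbb FP$, by (3). We call $Q$ *real-minimal* if there is no smaller real projection. Then every symmetric element of $A_Q$ is a multiple of $Q$, again by (3). Every real projection is an orthogonal sum of real-minimal ones.

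## 4 Interpolation by Stretching

We next show that $\mathfrak L_0$ is rich enough to describe $W$.

**Definition 4.1.** $W$ is *primitive* if it has a simple eigenvalue $\lambda$ that exceeds the modulus of every other eigenvalue, and whose eigenfunction $f$ is bounded below by a positive constant. We normalize $\int f^2=1$ and call $f$ the *Perron function*.

By the Perron–Frobenius–Jentzsch theorem, a nonnegative $W$ is primitive if some operator power of it is bounded below by a positive constant.

If $\mathcal O=\text{Pl-EVAL}(W)$, we assume that $W$ is primitive and that $f$ takes finitely many values. If $\mathcal O=\text{Pl-EVAL}_\beta(H)$, we put $W=e^{\beta_0H}$, for a small rational $\beta_0>0$ chosen below.

**Lemma 4.2.** $\log f\in\mathfrak U$.

*Proof.* The normalized path gadgets $W^j1$ converge to $f$ exponentially fast, so $f$ is available. Take a network with $N$ weights $f^t$, and let $X$ be the product of its other factors.

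**Case 1: $f$ takes finitely many values.** These values lie in $\mathbb F$, because the monic polynomial vanishing exactly on them is determined by a linear system in the moments $\int f^j$. The product $\Lambda$ of $f$ over the $N$ places takes its values in a computable list $s_1,\dots,s_D\in[b^{-N},b^N]$, where $b$ is constant and $D=\mathrm{poly}(N)$.

Choose distinct rationals within $2^{-l}$ of the $s_i$, and let $p$ interpolate $s^t$ at them. On $[b^{-N}/2,2b^N]$, all divided differences of $s^t$ of order at most $D$ are bounded by $2^{\mathrm{poly}(N)}$, whatever the nodes. So $p$ has coefficients of size $2^{\mathrm{poly}(N)}$, and $|p(s_i)-s_i^t|\le2^{\mathrm{poly}(N)-l}$. Finally, $\int Xp(\Lambda)$ is a linear combination of network values.

**Case 2: $\beta$ is part of the input.** Choose $\beta_0\le1/2$ so small that the following holds for complex $|\beta|\le2\beta_0$. The leading eigenfunction $f_\beta$ of $e^{\beta H}$, normalized by $\int f_\beta=1$, is holomorphic in $\beta$, satisfies $\|f_\beta-1\|\le1/2$, and is the limit of the path gadgets at a uniform exponential rate. This is standard perturbation theory at the rank-one kernel $1$ [14]. The family $f_\beta$, for rational $\beta\in[0,2\beta_0]$, is then available.

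Let $\Phi(\beta)=\int X\Lambda_\beta^t$, where $\Lambda_\beta$ is the product of $f_\beta$ over the $N$ places. For exponentially small $\beta$ we have $|\Lambda_\beta-1|\le1/2$. The binomial series in $\Lambda_\beta-1$ then computes $\Phi(\beta)$, and Lemma 2.1 yields $\Phi(\beta_0)$. The functions $f$ and $f_{\beta_0}$ differ by a factor in $\mathbb F$. ∎

**Lemma 4.3.** *For all large $j$,*
$$\log\frac{W^{2j+1}}{\lambda^{2j+1}f\otimes f}=\sum_r\nu_r^{\,j}\ell_r,$$
*where $\nu_r>0$, the $\ell_r\in\mathfrak L_0$ are real and symmetric, and the series converges absolutely in $\|\cdot\|$.*

*Proof.* Let $\lambda_l$ be the other nonzero eigenvalues of $W$, with real orthonormal eigenfunctions $g_l$. Even cycles give the numbers $\lambda^{2j}+\sum_l\lambda_l^{2j}$. Ratios of consecutive ones converge exponentially fast to $\lambda^2$. Subtracting and repeating shows that $\lambda$ and all $\lambda_l$ lie in $\mathbb F$. By Lemma 4.2, the kernels
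$$K_j=\frac{W^{2j+1}}{\lambda^{2j+1}f\otimes f}=1+\sum_l\Big(\frac{\lambda_l}{\lambda}\Big)^{2j+1}\frac{g_l\otimes g_l}{f\otimes f}$$
are available. We have $\|g_l\|\le\|W\|/|\lambda_l|$ and $\sum\lambda_l^2<\infty$. So for large $j$ the norms of the terms in this sum add up to less than $1/2$.

Expand the logarithm and group terms by the product $\nu$ of the numbers $(\lambda_l/\lambda)^2$ involved. Only finitely many terms have $\nu$ above any positive threshold. Hence each coefficient has finite rank, and Lemma 3.2 applies. ∎

## 5 Reduction to Gaussian moments

### 5.1 Polynomials of exact degree

Let $\mathcal S=\bigoplus_n\mathcal S_n$ be the symmetric algebra of $\mathcal V$. Multiplying out a formal polynomial $\psi\in\mathcal S$ gives a function $\hat\psi$ on $\Omega$. Put
$$\mathcal F_n=\{\hat\psi:\deg\psi\le n\},\qquad I_n=\{\psi\in\mathcal S_n:\hat\psi\in\mathcal F_{n-1}\}.$$
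Then $I=\bigoplus I_n$ is an ideal. Give $\mathcal S$ the bilinear pairing in which different degrees are orthogonal and
$$\langle\xi_1\cdots\xi_n,\ \eta_1\cdots\eta_n\rangle=\operatorname{per}\Big(\int\xi_i\eta_j\Big).$$
Multiplication by $\xi$ is adjoint to the derivative $\partial_\xi$. The rule $\psi(\xi)=\langle\psi,e^\xi\rangle$ identifies $\operatorname{Sym}V$ with the polynomials on $V$. We regard $B\in A_Q$ as a tensor in $V\otimes V\subset\mathcal S\otimes\mathcal S$. If $B$ is symmetric, we also regard it as a quadratic form in $\mathcal S_2$. It acts on $\mathcal S_n$ as $B^{\otimes n}$.

For $L\in\mathfrak A$, the power $L(x,\cdot)^n$ is an element of $\mathcal F_n\otimes\mathcal S_n$. Let $Y_n\subseteq\mathcal S_n$ be spanned by the elements
$$(\alpha\otimes\mathrm{id})\,L(x,\cdot)^n,$$
where $L\in\mathfrak A$ and $\alpha$ is a linear functional on $\mathcal F_n$ vanishing on $\mathcal F_{n-1}$. Put $Y=\bigoplus Y_n$ and $Y(V)=Y\cap\operatorname{Sym}V$.

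**Lemma 5.1.** *$Y$ is closed under conjugation, under derivatives, and under the action of $A_Q$. Moreover, $Y_n(V)$ contains the orthogonal complement of $I_n\cap\operatorname{Sym}^nV$ in $\operatorname{Sym}^nV$. In particular $Y_1=\mathcal V$.*

*Proof.* Conjugation is clear. We have $\partial_\xi L(x,\cdot)^n=n\,(L\xi)(x)\,L(x,\cdot)^{n-1}$, and $g\mapsto\alpha((L\xi)g)$ vanishes on $\mathcal F_{n-2}$. Acting by $B\in\mathfrak A$ replaces $L$ by $LB^{\mathsf T}$. This extends to $A_Q$ because $B^{\otimes n}$ is polynomial in $B$.

Finally, $Q(x,\cdot)^n/n!=\sum_j\hat\chi_j(x)\chi_j$ for a real orthonormal basis $(\chi_j)$ of $\operatorname{Sym}^nV$. As $\alpha$ varies, $\chi\mapsto\alpha(\hat\chi)$ runs over all functionals on $\operatorname{Sym}^nV$ that vanish on its intersection with $I_n$. ∎

### 5.2 Wick's formula

For a kernel $K$ with $c=\iint K\ne0$, define the moments $M$ and cumulants $\kappa$ by
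$$M(\psi,\psi')=\frac1c\iint\hat\psi(x)K(x,y)\hat\psi'(y),\qquad M(e^\xi,e^\eta)=\exp\kappa(e^\xi,e^\eta).$$
Given $Q$, let $m,m'\in V$ be the means of $\varphi(x)$ and $\varphi(y)$ under $K/c$. Let $C,C'$ be their covariances and $B$ their cross-covariance. For a weight $g$ with $c=\int g\ne0$ there is a one-point version, with $M(\psi,\psi')=c^{-1}\int\hat\psi\hat\psi'g$. In that version $m=m'$ and $B=C=C'$.

**Lemma 5.2.** *Let $K$ be an admissible kernel or weight with $c\ne0$. Then $m,m'$ lie in the complex span of $\mathfrak U\cap V$, and $B,C,C'\in A_Q$. For $\psi,\psi'\in Y(V)$, the moments are Gaussian:*
$$M(\psi,\psi')=\big\langle\psi\otimes\psi',\ \exp\big(m\otimes1+1\otimes m'+B+\tfrac12C\otimes1+\tfrac12\,1\otimes C'\big)\big\rangle.$$
*Along an admissible map, the Taylor coefficients of $c,m,m',B$ lie in $\mathbb F,\mathfrak U,\mathfrak U,\mathfrak A$ respectively.*

*Proof.* Let $K_z$ be an admissible map and $L,L'\in\mathfrak A$. Attach new terminals $x,y$ to the two ends of $K_z$ by edges $e^{sL}$ and $e^{s'L'}$. For a weight, attach both to the one vertex. The logarithm of the signature is
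$$\log c(z)+\sum_{a,b}\frac{s^as'^b}{a!\,b!}\,\kappa_z\big(L(x,\cdot)^a,L'(y,\cdot)^b\big).$$
By Lemma 3.4, every Taylor coefficient $\Theta$ of the $(a,b)$ term lies in $\mathfrak L_0$. Taking $L=L'=Q$ and $a,b\le1$ gives the assertions on the Taylor coefficients of $c,m,m',B$.

Now let $a,b\ge1$ and $a+b\ge3$. By Lemma 3.5(1),
$$\Theta\in\mathcal V\otimes\mathcal V+\mathcal F_a\otimes1+1\otimes\mathcal F_b.$$
So $\Theta$ is killed by $\alpha\otimes\alpha'$ whenever $\alpha$ vanishes on $\mathcal F_{a-1}$ and $\alpha'$ vanishes on $\mathcal F_{b-1}$. This says that $\kappa_z$ has zero Taylor series on $Y_a\times Y_b$.

Each cumulant is an entire function of $z$ divided by a power of $c(z)$. Hence this vanishing, and the linear conditions on $m,m',B$, hold wherever $c(z)\ne0$.

The cumulants with $b=0$ are those of the admissible weight $K1$. As a symmetric tensor, an element of $Y_a$ lies in $Y_{a-1}\otimes Y_1$, because $Y$ is closed under derivatives. So the one-point version shows that these cumulants vanish on $Y_a$ for $a\ge3$, and that $C\in A_Q$. The case $a=0$ is symmetric.

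Moments are sums of products of cumulants, applied to the expansions $\psi(\xi_1+\dots+\xi_n)$ and $\psi'(\eta_1+\dots+\eta_n)$. These lie in $Y^{\otimes n}$, again by closure under derivatives. So only cumulants of order at most two contribute. ∎

**Lemma 5.3.** *$\mathcal S=I\oplus Y$, and this sum is orthogonal.*

*Proof.* Let $\Delta=\sum_i\partial_{\varphi_i}^2$. For $\psi\in Y(V)$, the Hermite polynomial $\psi^\sharp=e^{-\Delta/2}\psi$ lies in $Y(V)$. Lemma 5.2 for the weight $1$, together with the orthogonality of Hermite polynomials [11], gives
$$\int\widehat{\psi^\sharp}\,\widehat{\psi'^\sharp}=\langle\psi,\psi'\rangle\qquad(\psi,\psi'\in Y).\tag{2}$$
By Lemma 5.1, $\mathcal S_n=I_n+Y_n$. By induction, $\mathcal F_n$ is therefore spanned by the $\widehat{\psi^\sharp}$ with $\psi\in Y_0,\dots,Y_n$. If $\psi\in I_n\cap Y_n$, then $\widehat{\psi^\sharp}$ lies in $\mathcal F_{n-1}$ and is orthogonal to it. So $\psi=0$ by (2). The inclusion in Lemma 5.1 is thus an equality. ∎

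The next lemma is the first place where boundedness separates our systems from Gaussian ones.

**Lemma 5.4.** *Every symmetric $T\in A_Q$, viewed as a quadratic form, lies in $I_2$.*

*Proof.* We may assume that $T\in\mathfrak A$ is real. Write $T=\iota+\psi$, with $\iota\in I_2$ and $\psi\in Y_2(V)$ real. Then $\hat\iota$ is a constant plus some $\xi\in\mathcal V$, while $\hat\psi\perp\mathcal V$ by (2). Hence $\xi=Q'\hat T$ for a large enough projection $Q'$. By Lemma 3.5, $u=\hat T-\xi$ lies in $\mathfrak U$, and it differs from $\hat\psi$ by a constant.

For real $t$, let $m(t)$ and $C(t)$ be the mean and covariance of $\varphi$ under the probability measure proportional to $e^{tu}\mu$. View $\psi$ as a symmetric matrix. By Lemma 5.2,
$$\dot m=\operatorname{Cov}(\varphi,\hat\psi)=2C\psi m.$$
Since $m(0)=0$, we get $m\equiv0$. The mean $y(t)=\operatorname{tr}(\psi C)$ of $\hat\psi$ then satisfies
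$$\dot y=\operatorname{Var}(\hat\psi)=2\operatorname{tr}(\psi C\psi C)\ge 2y^2/d.$$
If $y$ were nonzero anywhere, it would blow up in finite time, forwards or backwards. But $|y|\le\|\hat\psi\|$. So $y\equiv0$, and $0=\dot y(0)=2\operatorname{tr}\psi^2$. ∎

Since $I$ is an ideal containing $Q$, every $\psi\in Y(V)$ is harmonic, and $\psi^\sharp=\psi$. Thus $\psi\mapsto\hat\psi$ is an isometry from $Y$ onto $\bigcup\mathcal F_n$. For $\psi\in Y_n$ and $\chi\in\mathcal S_j$ we obtain the *selection rule*
$$\int\hat\psi\hat\chi=0\quad(j<n),\qquad\int\hat\psi\hat\chi=\langle\psi,\chi\rangle\quad(j=n).\tag{3}$$

**Corollary 5.5.** *$Y(V)$ is finite-dimensional.*

*Proof.* An orthonormal basis $(\chi_j)$ of $\operatorname{Sym}^nV$ satisfies $\sum_j|\hat\chi_j|^2=(\sum_i\varphi_i^2)^n/n!$. Choose it to extend a basis of $Y_n(V)$, and integrate. This gives $\dim Y_n(V)\le\|\sum_i\varphi_i^2\|^n/n!$, which tends to $0$. ∎

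### 5.3 Polynomial kernels

Let $\Pi$ be the orthogonal projection of $\mathcal S$ onto $Y$. For $\Xi$ in $\mathcal S$ or $\mathcal S\otimes\mathcal S$, let $[\Xi]$ be the function obtained by applying $\Pi$ to each factor and multiplying out. For $B\in A_Q$ and $u\in V$, define
$$\Gamma(B)=[e^B],\qquad\gamma(u)=[e^u],\qquad h(B)=\operatorname{tr}\Gamma(B).$$
By Corollary 5.5, these are polynomials in $B$ and $u$.

The operator $\Gamma(B)$ acts as $B^{\otimes n}$ on the image of $Y_n(V)$, and as zero on the orthogonal complement of the image of $Y(V)$. Hence $\Gamma(B)\Gamma(B')=\Gamma(BB')$ and $h(BB')=h(B'B)$. Also $\Gamma(sQ)=\sum_ns^nE_n$, where $E_n$ projects onto the image of $Y_n(V)$.

By Lemma 5.4, the terms $C$ and $C'$ drop out of Lemma 5.2. For admissible $K$ with $c\neq0$, that lemma becomes
$$\Gamma(Q)\,K\,\Gamma(Q)=c\,\big[e^{m\otimes1+1\otimes m'+B}\big].\tag{4}$$

**Lemma 5.6.** *For $B\in\mathfrak A$ and $u\in\mathfrak U\cap\mathcal V$, the maps $\Gamma(sB)$ and $\gamma(su)$ are admissible.*

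*Proof.* Let $\Xi=B$ or $\Xi=u\otimes1$, and write $\log[e^{s\Xi}]=\sum_ns^n\ell_n$. Suppose that $\ell_1,\dots,\ell_{n-1}\in\mathfrak L_0$. Then
$$K_s=\exp\Big(\sum_{i<n}s^i\ell_i\Big)=[e^{s\Xi}]-s^n\ell_n+O(s^{n+1})$$
is admissible. Choose $Q$ so large that $\Xi$ and $\ell_n$ are unchanged by multiplication with $\Gamma(Q)$ on both sides. The data of $K_s$ satisfy
$$c=1+s^nc_n+O(s^{n+1}),\qquad m\otimes1+1\otimes m'+B=s\Xi+s^n\Xi_n+O(s^{n+1}),$$
with $c_n\in\mathbb F$ and $\Xi_n\in\mathfrak L_0$ by Lemma 5.2. Comparing coefficients of $s^n$ in (4) gives $\ell_n=-c_n-\Xi_n\in\mathfrak L_0$. ∎

The following consequence of (3) computes all the limits that we need.

**Lemma 5.7.** *Suppose that each vertex $v$ of a network has a factor $\varepsilon^{-n_v}\hat\psi_v$, with $\psi_v\in Y_{n_v}$. Suppose that the other factors multiply to $\sum_j\varepsilon^{\sum_vj_v}\hat\chi_j$, with $\chi_j\in\bigotimes_v\mathcal S_{j_v}$. Then the value is holomorphic at $\varepsilon=0$, where it equals $\langle\bigotimes_v\psi_v,\chi_{(n_v)}\rangle$. This limit is unchanged if an edge $e^{\varepsilon^2B}$ is replaced by $\Gamma(\varepsilon^2B)$.*

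*Proof.* By (3), only terms with $j_v\ge n_v$ for all $v$ survive. The replacement changes $\chi_j$ only by terms with a tensor factor in the ideal $I$, and $I\perp Y$. ∎

By linearity, the distinguished factors may come from $\gamma(u/\varepsilon)$, $\Gamma(\varepsilon^{-2}Q)$ or $\varepsilon^{-2k}E_k$.

### 5.4 The trace polynomial

Let $R=(\Pi\otimes\Pi)e^Q$, viewed as the polynomial $R(\xi,\eta)=\langle\Pi e^\xi,e^\eta\rangle$ on $V\times V$. For $S\in A_Q$, put $S(\partial)=\sum S_{ij}\partial_{\xi_i}\partial_{\eta_j}$. Note that $h(S)=\langle R,e^S\rangle$.

**Lemma 5.8.** *For $S\in A_Q$ near $0$ there is $D(S)\in A_Q$ such that*
$$e^{S(\partial)}R=h(S)\,(\Pi\otimes\Pi)\,e^{D(S)^{\mathsf T}}.\tag{5}$$
*Consequently $h(S+S')=h(S)\,h(D(S)S')$ for all $S'\in A_Q$.*

*Proof.* The kernel $K=\Gamma(\varepsilon^{-2}Q)\circ e^{\varepsilon^2S}$ is admissible. For $\psi\in Y_a(V)$ and $\psi'\in Y_b(V)$, Lemma 5.7 gives
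$$\varepsilon^{a+b}\iint\hat\psi\,K\,\hat\psi'\ \longrightarrow\ \langle e^{S(\partial)}R,\ \psi\otimes\psi'\rangle\qquad(\varepsilon\to0).$$
The polynomial $e^{S(\partial)}R$ lies in $Y\otimes Y$, and each of its terms has equal degrees in $\xi$ and $\eta$. Taking $a,b\le1$ shows that $c\to h(S)$, that $\varepsilon m,\varepsilon m'\to0$, and that $\varepsilon^2B$ has a limit $D(S)^{\mathsf T}\in A_Q$. Passing to the limit in (4) gives (5). Pairing (5) with $e^{S'}$ gives the last assertion. ∎

**Definition 5.9.** $Q$ is *uniform of degree $k$* if $h(B)=(1+\operatorname{tr}B/k)^k$ for all $B\in A_Q$. Its *loop weight* is $\delta=d/k$.

In that case $h(sQ)=(1+\delta s)^k$, and $E_k$ is the last nonzero $E_n$.

**Lemma 5.10.** *Let $Q=P_1+\dots+P_r$, where the $P_i$ are orthogonal minimal projections with ranges $V_i$ of dimensions $d_i$.*

1. *$h(sP_i)=(1+\delta_is)^{k_i}$ for positive integers $\delta_i,k_i$.*
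2. *If $V_iV_j\subseteq Y_2$ for all $i\ne j$, then $h(\sum s_iP_i)=\prod_i h(s_iP_i)$.*
3. *If $r=2$ and $V_1V_2\not\subseteq Y_2$, then $Q$ is uniform with loop weight $\delta_1+\delta_2$.*

*Proof.* Let $S=\sum s_iP_i$ and $p_i=\partial_{s_i}\log h(S)$. Since $h(B)=1+\operatorname{tr}B+\cdots$, Lemma 5.8 shows that $D(S)$ is the gradient of $\log h$ for the trace form. As $h$ is invariant under similarity, $D(S)$ commutes with each $P_i$. By minimality, $D(S)=\sum(p_i/d_i)P_i$. The second-order terms in Lemma 5.8 now give
$$\partial_jp_i=-c_{ij}\,p_ip_j,\qquad p_i(0)=d_i,\tag{6}$$
with constants $c_{ij}=c_{ji}$.

Along one axis, the solution is $h(sP_i)=(1+c_{ii}d_is)^{1/c_{ii}}$, or $e^{d_is}$ if $c_{ii}=0$. It is a nonconstant polynomial, so $k_i=1/c_{ii}$ is a positive integer. Its coefficients are dimensions, so the rational number $\delta_i=d_i/k_i$ has an integer power, and is therefore an integer. This proves (1).

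For $i\ne j$, the coefficient of $s_is_j$ in $h(S)$ is $\dim(Y_2\cap V_iV_j)$. By (6) it also equals $(1-c_{ij})d_id_j$. So $c_{ij}=0$ exactly when $V_iV_j\subseteq Y_2$, which proves (2).

For (3), the identity $\partial_2\partial_1p_1=\partial_1\partial_2p_1$ reads $2c_{11}c_{12}=c_{12}(c_{11}+c_{12})$. Hence $c_{11}=c_{12}$, and likewise $c_{22}=c_{12}$. With $k=1/c_{12}$, the unique solution of (6) is $h(S)=(1+\operatorname{tr}S/k)^k$. The elements similar to some $s_1P_1+s_2P_2$ are dense in $A_Q$, so the formula holds on all of $A_Q$. ∎

**Corollary 5.11.** *Every real-minimal $Q$ is uniform with integer loop weight. If this weight is $1$, then $Q$ is minimal.*

*Proof.* If $Q$ is minimal, apply Lemma 5.10(1). Otherwise take a minimal $P<Q$. The symmetric kernel $P+\bar P$ equals $\alpha Q$ for some scalar $\alpha$. Then $\bar P$ has the eigenvalues $\alpha-1$ and $\alpha$, so $\alpha=1$. The quadratic form $Q$ is a nonzero element of the product of the ranges of $P$ and $\bar P$, and it lies in $I_2$. Lemma 5.10(3) applies and gives $\delta\ge2$. ∎

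## 6 Hardness of non-Ising systems

We reduce from two known problems.

**Theorem 6.1** (Jerrum [12]; Vertigan [20]). *Counting all matchings of a planar graph is #P-hard. For each integer $\delta\ge2$, evaluating the Tutte polynomial $T(G;1+\delta,1+\delta)$ of a connected planar graph is #P-hard.*

### 6.1 Perfect powers and complex zeros

**Lemma 6.2.** *Let $Q$ be uniform of degree $k$. Suppose that for every admissible $K$ with $c\ne0$, the polynomial $\iint K\circ\Gamma(wQ)$ has the form $c(1+bw)^k$. Take a network with $\Gamma(w_eQ)$ on each edge $e$, and with admissible weights of integral $1$ at its vertices. Then its value is*
$$Z=z^k,\qquad z=\sum_{A\subseteq E}z_A\prod_{e\in A}w_e,\qquad z_\emptyset=1.$$
*Here $z_A^k$ is the value of the network with $E_k$ on the edges of $A$ and no other edges. If $A$ and $A'$ are vertex-disjoint, then $z_{A\cup A'}=z_Az_{A'}$.*

*Proof.* Near $w=0$, let $z$ be the holomorphic $k$th root of $Z$ with $z(0)=1$. Deleting an edge $e$ leaves a gadget with an admissible signature, so $z$ is affine in $w_e$. Thus $z$ is a multi-affine polynomial.

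Set $w_e=0$ outside $A$, and compare the coefficients of $\prod_{e\in A}w_e^k$. This gives the description of $z_A^k$. The last assertion holds because $Z$, and hence $z$, is multiplicative over components. ∎

So far $\Gamma$ and $\gamma$ are only admissible. The next lemma makes them available.

**Lemma 6.3.** *Let $K_j$ be available with $\|K_j\|\le2^{Nj}$ for large $j$. Let $\theta_j$ be computable, with $1/\theta_j=O(2^{-j})$.*

1. *If $\Gamma(Q)K_j\Gamma(Q)=\Gamma(\theta_jQ)$, then the family $\Gamma(2^iQ)$, with $i$ in unary, is available.*
2. *If the $K_j$ are weights and $\Gamma(Q)K_j=\gamma(\theta_ju)$, then the family $\gamma(2^iu)$ is available.*

*Proof.* Let $M=2N+1$. Truncate $\log\Gamma(sQ)$ below order $M$ and exponentiate. By Lemma 5.6 this gives an available family $\Gamma_M(s)=\Gamma(sQ)+O(s^M)$, for bounded $s$. Put $j=i+2l$, $s=2^{-l}$ and $s'=2^{i+l}/\theta_j=O(2^{-l})$. In the two cases,
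$$\Gamma_M(s)K_j\Gamma_M(s')=\Gamma(2^iQ)+O(2^{Ni-l}),\qquad\Gamma_M(ss')K_j=\gamma(2^iu)+O(2^{Ni-l}).$$
Now let $l\to\infty$. ∎

We obtain such $K_j$ from complex zeros. Let $X\in\mathfrak L$ be real and nonconstant. Then $F(t)=\iint e^{tX}$ is entire of exponential type. If it had no zero, Hadamard's factorization theorem would give $F(t)=e^{\alpha t}$, and $X$ would have variance zero. So $F$ has a zero $t_0$, which lies in $\mathbb F$. For $t_j=t_0+2^{-j}$, large $j$ and a suitable $N$,
$$K_j=\frac{e^{t_jX}}{F(t_j)}\quad\text{satisfies}\quad\|K_j\|\le2^{Nj},\qquad\text{and}\qquad\frac{F(t_j)}{F'(t_j)}=O(2^{-j}).\tag{7}$$

### 6.2 Systems with a field

**Lemma 6.4.** *If $\mathfrak U\cap\mathcal V\ne0$, then $\mathcal O$ is #P-hard.*

*Proof.* By Lemma 3.5 there are a real-minimal $Q$ and a real unit vector $u\in\mathfrak U\cap V$. Let $U$ be the complex span of $\mathfrak U\cap V$.

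**Claim.** *$U=\mathbb Cu$, the projection $Q$ is minimal with $k=d$, and $R(xu,x'u)=(1+xx'/d)^d$.*

Put $p(\xi)=R(u,\xi)$. For $\xi\in U$ near $0$, the weight $\gamma(u/\varepsilon)e^{\varepsilon\xi}$ is admissible. Its covariance is a symmetric element of $A_Q$, hence scalar. By Lemma 5.7, $\varepsilon^2$ times this covariance tends to the Hessian of $\log p$ at $\xi$. So that Hessian is scalar at all points of $U$ near $0$.

Let $g(t)=\log p(tu)$. The gradient of $\log p$ at $0$ is $u$. Hence at $tu$ the gradient is $g'(t)u$ and the Hessian is $g''(t)\,\mathrm{Id}$. Since $p$ is harmonic, $dg''+g'^2=0$. Thus $p(tu)=(1+t/d)^d$, and the formula for $R$ follows by homogeneity.

Suppose that $U$ contained a real unit vector $u'\perp u$. Then $\partial_u\partial_{u'}\log p$ would vanish on $U$, so $\partial_u\partial_{u'}^2\log p(0)=0$. But this derivative equals $g'''(0)\ne0$. Hence $U=\mathbb Cu$.

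If $J\in Q\mathfrak AQ$ is real and antisymmetric, then $Ju$ lies in $U$ and is orthogonal to $u$. So $Ju=0$. As $J^{\mathsf T}J$ is scalar, $J=0$. Therefore $A_Q=\mathbb CQ$. Finally, $p$ has degree at least $d$, so $k\ge d$. Since $d/k$ is an integer, $k=d$. This proves the claim.

We now have $h(sQ)=(1+s)^d$ and $D(sQ)=Q/(1+s)$. An admissible $K$ with $c\neq0$ has data $m=xu$, $m'=x'u$ and $B=bQ$. By (4) and (5),
$$\iint K\circ\Gamma(wQ)=c\,(1+bw)^d\,R\Big(\frac{wxu}{1+bw},x'u\Big)=c\Big(1+bw+\frac{wxx'}d\Big)^d.$$
So Lemma 6.2 applies.

Given a planar graph $G$, put $\gamma(u/\varepsilon)$ on every vertex and $\Gamma(d\varepsilon^2Q)$ on every edge. If an edge set $A$ touches $n_A$ vertices, then $z_A^d$ has degree at most $dn_A$ in $1/\varepsilon$. The term of $A$ in $z$ is therefore $O(\varepsilon^{2|A|-n_A})$. It tends to $0$ unless $A$ is a matching. A single edge has $z_A=1/(d\varepsilon^2)$, so each matching contributes exactly $1$. As $\varepsilon\to0$, the value tends to the $d$th power of the number of matchings of $G$.

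By Lemma 5.7, we may replace the edges by the available kernels $e^{d\varepsilon^2Q}$. The weights $\gamma(2^iu)$ are available by Lemma 6.3(2), applied to (7) with $X=u$ and $\theta_j=F'(t_j)/F(t_j)$. The value is holomorphic for $|\varepsilon|\le1$ and bounded there by $2^{O(|G|)}$. So its value at $\varepsilon=2^{-i}$, for some $i=O(|G|)$, determines the integer limit. Theorem 6.1 completes the proof. ∎

### 6.3 Systems without a field

In this subsection we assume $\mathfrak U\cap\mathcal V=0$. Then $m=m'=0$ in (4). For uniform $Q$ we get $\iint K\circ\Gamma(wQ)=c\,h(wB)=c(1+w\operatorname{tr}B/k)^k$, so Lemma 6.2 applies.

**Lemma 6.5.** *If $Q$ is uniform with integer loop weight $\delta\ge2$, and $\Gamma(2^iQ)$ is available, then $\mathcal O$ is #P-hard.*

*Proof.* We use Lemma 6.2 with no vertex weights. If $A$ has a vertex of degree one, then $z_A=0$, since $E_k1=0$. A cycle has value $(1+\delta\prod w_e)^k$. So if $A$ is a disjoint union of $l$ cycles, then $z_A=\delta^l$.

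Let $G=(V(G),E)$ be a connected plane graph with at least one edge. Replace every vertex of its medial graph by a 4-cycle. This gives a cubic planar graph with $4|E|$ vertices. Call its $2|E|$ medial edges *bars*, and the edges of the 4-cycles *links*. Put $\Gamma(aQ)$ on the bars and $\Gamma(\varepsilon^2Q)$ on the links. Taking the leading coefficient in $a$ shows that the network with $E_k$ on the bars has value
$$\Big(\sum_{A\supseteq\text{bars}}z_A\,\varepsilon^{2|A\cap\text{links}|}\Big)^k.$$

A nonzero term needs a link at every vertex. So the terms of lowest order choose two opposite links in each 4-cycle. These choices correspond to the subsets $E'\subseteq E$, and the resulting cycles bound a thin neighbourhood of $(V(G),E')$ [1]. If this subgraph has $c(E')$ components, Euler's formula gives $2c(E')+|E'|-|V(G)|$ cycles. Hence $\varepsilon^{-4k|E|}$ times the value tends to
$$\Big(\sum_{E'\subseteq E}\delta^{\,2c(E')+|E'|-|V(G)|}\Big)^k=\big(\delta\,T(G;1+\delta,1+\delta)\big)^k.$$

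The kernel $E_k=\lim 2^{-ik}\Gamma(2^iQ)$ is available. By Lemma 5.7, the links may carry $e^{\varepsilon^2Q}$ instead. We recover the limit as in Lemma 6.4, and apply Theorem 6.1. ∎

**Lemma 6.6.** *Let $Q$ be real-minimal. Then $\Gamma(2^iQ)$ is available. If the loop weight of $Q$ is $1$, then $V$ has an orthonormal basis of independent uniform signs.*

*Proof.* Take $X=Q$ in (7). The cross-covariance of $K_j$ is symmetric, so it equals $\theta_jQ$. Pairing it with $Q$ gives $d\theta_j=F'(t_j)/F(t_j)$. By (4), Lemma 6.3(1) applies.

Now let $h(sQ)=(1+s)^d$, so that $\dim Y_2(V)=\binom d2$. The function $\sum\varphi_i^2$ lies in $\mathfrak U\cap\mathcal F_1$, by Lemmas 3.5 and 5.4. Its component in $\mathcal V$ lies in $\mathfrak U$, and so vanishes. Thus $\sum\varphi_i^2=d$.

Decompose orthogonally $\varphi_i\varphi_j=\mathrm{Id}_{ij}+\xi_{ij}+[\varphi_i\varphi_j]$, with $\xi_{ij}\in\mathcal V$. Summing the squared $L^2$ norms over $i,j$ gives
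$$d^2=d+\sum_{i,j}\int\xi_{ij}^2+2\dim Y_2(V).$$
Hence every $\xi_{ij}$ is zero.

Let $\mathcal I$ be the space of real symmetric matrices whose quadratic forms lie in $I_2\cap\operatorname{Sym}^2V$. It has dimension $d$ and contains $\mathrm{Id}$. Each of its forms is constant on $\Omega$. If $A^1,\dots,A^d$ is an orthonormal basis of $\mathcal I$ for the trace form, then
$$\int\varphi_i\varphi_j\varphi_k\varphi_l=\mathrm{Id}_{ij}\mathrm{Id}_{kl}+\mathrm{Id}_{ik}\mathrm{Id}_{jl}+\mathrm{Id}_{il}\mathrm{Id}_{jk}-2\sum_\alpha A^\alpha_{ij}A^\alpha_{kl}.$$
So the last sum is symmetric in all four indices. For $X\in\mathcal I$ this gives
$$X=\sum_\alpha\operatorname{tr}(A^\alpha X)A^\alpha=\sum_\alpha A^\alpha XA^\alpha.$$
In particular $\sum(A^\alpha)^2=\mathrm{Id}$. Therefore, in the Frobenius norm,
$$\sum_\alpha\|A^\alpha X-XA^\alpha\|_F^2=2\operatorname{tr}X^2-2\operatorname{tr}X^2=0.$$
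So $\mathcal I$ is commutative. Having dimension $d$, it consists of all diagonal matrices in some orthonormal basis $\sigma_1,\dots,\sigma_d$. Thus $\sigma_i^2=1$ on $\Omega$.

The space $Y(V)$ is orthogonal to the ideal generated by the $\sigma_i^2$, and has dimension $h(Q)=2^d$. So it is the span of all squarefree monomials. By (3), each nonconstant squarefree monomial has mean zero. The $\sigma_i$ are therefore independent and uniform. ∎

**Theorem 6.7.** *Suppose that $\mathcal O$ is not #P-hard. Then $\mathfrak A$ is spanned by mutually orthogonal projections, each of the form $\sum_i\sigma_i\otimes\sigma_i$ with uniform signs $\sigma_i$. All these signs are jointly independent, and independent of the $\sigma$-algebra generated by $\mathfrak U$.*

*Proof.* By Lemma 6.4, $\mathfrak U\cap\mathcal V=0$. By Corollary 5.11 and Lemmas 6.5 and 6.6, every real-minimal projection $P$ is minimal, has loop weight $1$, and has the stated form. In particular $\Gamma(aP)=\prod_i(1+a\,\sigma_i\otimes\sigma_i)$.

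Let $P_1,P_2$ be two orthogonal such projections, with ranges $V_1,V_2$, and put $Q=P_1+P_2$. The positive-degree parts of $Y(V_1)$ and $Y(V_2)$ are orthogonal. So the signs of $P_1$ are independent of those of $P_2$. Hence the available, admissible kernel $K_j=\Gamma(2^jP_1)\circ\Gamma(2^jP_2)$ has $c=1$ and $B=2^jQ$. By (4) and Lemma 6.3, $\Gamma(2^iQ)$ is available. If $V_1V_2\not\subseteq Y_2$, then Lemmas 5.10(3) and 6.5 give hardness. So $V_1V_2\subseteq Y_2$.

Now write an arbitrary real $Q$ as an orthogonal sum $P_1+\dots+P_r$ of real-minimal projections. If $T\in P_i\mathfrak AP_j$ with $i\ne j$, then the quadratic form $T+T^{\mathsf T}$ lies both in $I_2$ and in $V_iV_j\subseteq Y_2$. So $T=0$, and $Q\mathfrak AQ=\bigoplus\mathbb FP_i$.

By Lemma 5.10(2), $\dim Y(V)=2^d$. As in Lemma 6.6, $Y(V)$ is then spanned by all squarefree monomials in the signs, and the signs are jointly independent.

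Finally, for $u\in\mathfrak U$, equation (4) shows that $e^{tu}$ is orthogonal to every nonconstant squarefree monomial, for all small $t$. Since $\mathfrak U$ is a vector space closed under conjugation, the signs are independent of every finite tuple from $\mathfrak U$. ∎

## 7 Dichotomy for arbitrary spin spaces

In this section, polynomial time refers to machines without an oracle. For $W$ as in (1), order the couplings so that $|J_1|\ge|J_2|\ge\cdots$. The *constants* of $W$ are the numbers $\int a^j$, $J_j$ and $\sum_iJ_i^j$, for $j\ge1$.

**Theorem 7.1.** *Let $(\Omega,\mu)$ be any probability space, and let $\mathcal O$ be one of the following problems.*

1. *$\text{Pl-EVAL}_\beta(H)$, where $H$ is real, bounded, symmetric and measurable. In this case put $W=e^H$.*
2. *$\text{Pl-EVAL}(W)$, where $W$ is primitive and its Perron function takes finitely many values.*

*If $W$ is not of Ising type, then $\mathcal O$ is #P-hard. If $W$ is of Ising type, then $\mathcal O$ is solvable in polynomial time from approximations to the constants of $W$. It is thus in $\mathrm{FP}$ when these can be approximated to $n$ bits in time $\mathrm{poly}(j,n)$, and it is always in $\mathrm{FP}/\mathrm{poly}$.*

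*Proof.* Suppose that $\mathcal O$ is not #P-hard. In the first problem, $e^H$ is of Ising type exactly when $e^{\beta_0H}$ is. So we may work with the kernel $W$ of Section 4.

Fix a large $j$ in Lemma 4.3. By Lemma 3.5(1) and Theorem 6.7, each $\ell_r$ equals $u_r\otimes1+1\otimes u_r$, with $u_r\in\mathfrak U$, plus a finite real combination of the $\sigma_i\otimes\sigma_i$. The norm of such a combination is the sum of the absolute values of its coefficients. So the two parts of the series converge separately. Using also $\log f\in\mathfrak U$, we obtain
$$W^{2j+1}=(g\otimes g)\circ\prod_i(1+\theta_i\,\sigma_i\otimes\sigma_i),\qquad|\theta_i|<1,$$
with a pointwise product. Here $g$ is bounded above and below by positive constants, and is independent of the signs.

For a finite set $A$ of indices, put $\sigma_A=\prod_{i\in A}\sigma_i$. The functions $g\sigma_A$ are orthogonal eigenfunctions of $W^{2j+1}$, with eigenvalues $(\int g^2)\prod_{i\in A}\theta_i$. This operator vanishes on their orthogonal complement. A self-adjoint operator is determined by any of its odd powers. So with $\rho_i=\theta_i^{1/(2j+1)}$ and a constant $b>0$,
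$$\frac{W}{b\,g\otimes g}=\sum_A\Big(\prod_{i\in A}\rho_i\Big)\sigma_A\otimes\sigma_A\qquad\text{in }L^2.$$
The left side is bounded. Conditioning on the first $n$ signs at both points shows that $\prod_{i\le n}(1+|\rho_i|)$ is bounded in $n$. Hence $\sum|\rho_i|<\infty$, and $W$ has the form (1) with $J_i=\operatorname{artanh}\rho_i$.

Conversely, let $W$ have the form (1), and set $\beta=1$ in the second problem. By independence, the required value is
$$\prod_{v\in V(G)}\int e^{\beta\deg(v)a}\ \cdot\ \prod_i\Phi(\beta J_i),\qquad\Phi(t)=2^{-|V(G)|}\sum_{s\in\{\pm1\}^{V(G)}}e^{t\sum_{uv\in E}s_us_v}.$$
The first product is computed from the moments of $a$. The FKT algorithm computes $\Phi$ as a Laurent polynomial in $e^t$ [13].

We may assume $|E|\ge1$. On the disc $|t|\le1/(4|E|)$ we have $|\Phi-1|<1/2$. So $\log\Phi=\sum_{r\ge1}b_rt^r$, with $|b_r|\le(4|E|)^r$. Only the first $i_0=O(|E|)$ couplings can exceed $1/(8|E|)$ in modulus, and we evaluate their factors directly. The logarithm of the remaining product is
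$$\sum_rb_r\beta^r\sum_{i>i_0}J_i^r.$$
Its terms are $O(|E|2^{-r})$, and they are computed from the constants of $W$. ∎

**Theorem 7.2.** *If $G$ ranges over all loopless multigraphs, then the two problems of Theorem 7.1 are #P-hard unless $W(x,y)=e^{a(x)+a(y)}$. In that case they are solvable in polynomial time from the moments of $a$.*

*Proof.* Define evaluability using all networks, planar or not. Sections 3–6 hold without change. Suppose that the problem is not #P-hard. If $\mathfrak A\ne0$, take a projection $P$ of rank $d$ from Theorem 6.7. With $\tanh t=1/3$, the partition function of $e^{tP}$ is, up to a known factor, the $d$th power of that of the matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The latter is #P-hard [3]. So $\mathfrak A=0$, and the preceding proof gives (1) with an empty sum. The algorithm is the first product above. ∎

**Corollary 7.3.** *Let $\Omega$ be a connected compact metric space, let $\mu$ have full support, and let $H$ be continuous and not of the form $a(x)+a(y)$. Then $\text{Pl-EVAL}_\beta(H)$ is #P-hard. If $e^H$ has constant row integrals, then $\text{Pl-EVAL}(e^H)$ is #P-hard. In particular, for every $N\ge2$ and every fixed real $\beta\ne0$, the model $W=e^{\beta\,x\cdot y}$ on $S^{N-1}$ is #P-hard on planar graphs.*

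*Proof.* Suppose that (1) holds for $e^H$. Some $J_i$ is nonzero, and $\sigma_i=J_i^{-1}H\sigma_i$ almost everywhere. So $\sigma_i$ agrees almost everywhere with a continuous function. Since $\mu$ has full support, this function takes exactly the values $1$ and $-1$. That is impossible on a connected space. Now apply Theorem 7.1. ∎
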